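\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{ejem}[teo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\SA}{\operatorname{LipSNA}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\Mol}{\operatorname{Mol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Bishop--Phelps theorem for vector-valued Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lipschitz map; Lipschitz-free space; norm attaining operators; Bishop--Phelps--Bollob\'as property; length space}
\subjclass[2020]{Primary 46B04; Secondary 46B20, 46B28, 54E50}

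\begin{abstract}
We prove that a Lipschitz map from an arbitrary metric space $M$ into a Hilbert space, or into any finite-dimensional Banach space, can be approximated in the Lipschitz norm by maps which attain their norm on the Lipschitz-free space $\F(M)$. Hence finite-rank operators on Lipschitz-free spaces can always be approximated by norm attaining ones. If $M$ is a length space and $H$ is a Hilbert space, then $(\F(M),H)$ has the Bishop--Phelps--Bollob\'as property, with a modulus independent of $M$ and $H$. The length hypothesis cannot be dropped. Finally, density fails for a compact convex subset of $\ell_2$ and a uniformly convex range space arbitrarily close to $\ell_2$. So Uhl's theorem on range spaces with the Radon--Nikod\'ym property does not extend from the interval to compact geodesic spaces.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces below are real and non-zero, and $H$ is a Hilbert space of any dimension. Metric spaces are complete, have at least two points, and carry a base point $0$. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, and $\NA(X,Y)$ for the set of norm attaining operators from $X$ to $Y$.

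Let $\Lip(M,Y)$ be the space of Lipschitz maps $F\colon M\to Y$ with $F(0)=0$, normed by the Lipschitz constant $\|F\|_L$. Each such map extends to an operator $\widehat F$ of the same norm on the Lipschitz-free space $\F(M)$, and all operators from $\F(M)$ to $Y$ arise in this way. The ball $B_{\F(M)}$ is the closed convex hull of the set $\Mol(M)$ of molecules $(\delta_p-\delta_q)/d(p,q)$; see \cite{Godefroy,Weaver}. There are thus two natural meanings of norm attainment, compared in \cite{GPR}. We may ask that $\widehat F\in\NA(\F(M),Y)$. Or we may ask that $\widehat F$ attain its norm at a molecule, in which case $F$ \emph{strongly attains its norm} and we write $F\in\SA(M,Y)$.

The strong notion admits no general density theorem. The set $\SA(M,Y)$ is dense when $\F(M)$ has the Radon--Nikod\'ym property (RNP) \cite{GPPR}, that is, when $M$ is purely $1$-unrectifiable \cite{AGPP}. But $\SA(M,\R)$ is not dense for the interval \cite{KMS}, for any length space \cite{CCGMR}, or for the Euclidean circle \cite{CGMR}. This led to weaker notions, defined through sequences of molecules \cite{KMS,CCM}.

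For attainment on $\F(M)$, the Bishop--Phelps theorem \cite{BP} gives density for every $M$ when $Y=\R$. For vector-valued maps, the results we know need one of three restrictions.
\begin{itemize}
\item The domain $\F(M)$ has Lindenstrauss property A, for instance because it has the RNP \cite{Lin,Bourgain}. This fails for the interval and for the circle \cite{JMR}.
\item The range has property B, as finite-dimensional polyhedral spaces do \cite{Lin}. This fails for $\ell_2$ \cite{Gowers}. For finite-dimensional ranges it is an old question of Johnson and Wolfe \cite{JW}, listed as open in \cite{KLMR}.
\item The domain is an $L_1$-space, like $\F([0,1])$. Then it is enough that $Y$ have the RNP, by a theorem of Uhl \cite{Uhl}.
\end{itemize}
None of these covers, say, Lipschitz maps between Euclidean spaces of dimension three.

Bollob\'as \cite{Bollobas} added control of the point where the norm is attained. Following \cite{AAGM}, a pair $(X,Y)$ has the \emph{Bishop--Phelps--Bollob\'as property} (BPBp) if for each $\eps>0$ there is $\eta(\eps)>0$ with this property: whenever $\|T\|=\|x\|=1$ and $\|Tx\|>1-\eta(\eps)$, there are an operator $S$ and a vector $u$ with
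\[
\|S\|=\|u\|=\|Su\|=1,\qquad \|S-T\|<\eps,\qquad \|u-x\|<\eps .
\]
Chiclana and Mart\'in \cite{CM} studied the version for $X=\F(M)$ in which $x$ and $u$ are molecules. They proved it for uniformly Gromov concave spaces, and for finite spaces when the range is finite-dimensional. It implies density of $\SA(M,Y)$, so it fails for every length space. On the other hand, $(\F([0,1]),H)$ has the BPBp \cite{CK}.

We prove here a Bishop--Phelps theorem for vector-valued Lipschitz maps with no hypothesis on the metric space:
\begin{quote}
\emph{If $Y$ is a Hilbert space or is finite-dimensional, then $\NA(\F(M),Y)$ is dense in $\Lip(M,Y)$ for every metric space $M$.}
\end{quote}
Section \ref{sec:far} shows that, for a map far from $\SA(M,Y)$, almost norming pairs of points can be subdivided as if $M$ were a length space. Section \ref{sec:hilbert} treats Hilbert ranges. There we also prove that $(\F(M),H)$ has the BPBp for every length space $M$ (Theorem \ref{teo:hilbert}), and that it may fail this property for other $M$. Section \ref{sec:other} treats finite-dimensional ranges (Theorem \ref{teo:finite}), which answers the question of Johnson and Wolfe for Lipschitz-free domains. It ends with an example showing that the RNP of the range is not enough, and neither is uniform convexity.

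The main difficulty is that norm attainment at a sum of molecules forces a Hilbert-valued map to send all of them to the same vector. We achieve this by cutting the molecules into short pieces, discarding a small proportion of the pieces, and rotating each remaining one. The gaps absorb the error made by the rotations. Several ingredients come from elsewhere. Section \ref{sec:far} builds on the relation between local Lipschitz functions and length spaces \cite{GPrR}. The iteration is of the kind introduced in \cite{Lin}. Lemma \ref{lem:contact} uses Jensen's lemma from the theory of viscosity solutions \cite{CIL}.

We use the following notation. An \emph{edge} is a pair $e=(p,q)$ of distinct points of $M$, and
\[
|e|=d(p,q),\qquad \partial e=\delta_q-\delta_p,\qquad F(e)=F(q)-F(p).
\]
The \emph{slope} of $F$ on $e$ is $\|F(e)\|/|e|$. A \emph{chain} is a finite sequence of points in which consecutive points are distinct; the edges they form are its \emph{steps}. Maps which differ by a constant are identified, and a real Lipschitz function is denoted by the same letter as its extension to $\F(M)$.

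\section{Maps far from strong norm attainment}\label{sec:far}

\begin{defi}
Let $\kappa\geq1$. A map $G\in\Lip(M,Y)$ with $\|G\|_L\leq1$ is \emph{$\kappa$-divisible} if, for every edge $e=(p,q)$ and every $t>0$, there is a chain $\Gamma$ from $p$ to $q$ whose steps $s$ satisfy
\[
\sum_{s\in\Gamma}|s|+\sum_{s\in\Gamma,\ |s|>t}|s|\leq |e|+\kappa\bigl(|e|-\|G(e)\|\bigr)+t .
\]
\end{defi}

\begin{prop}\label{prop:div}
Let $\kappa\geq 1$ and $\|G\|_L\leq1$. If $M$ is a length space, or if $\dist(G,\SA(M,Y))>2/\kappa$, then $G$ is $\kappa$-divisible.
\end{prop}

The proof needs a lemma. For compact $M$ it is immediate; see \cite[Lemma 3.13]{CGMR} and \cite[Section 2]{CJ} for related statements on non-local maps.

\begin{lem}\label{lem:nonlocal}
Let $G\in\Lip(M,Y)$. Suppose that, for some $t,R>0$, the supremum of the slopes of $G$ on the edges with $|e|\leq t$ or $|e|\geq R$ is less than $\|G\|_L$. Then $G\in\overline{\SA(M,Y)}$.
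\end{lem}

\begin{proof}
Put $L=\|G\|_L$ and let $S(e)$ be the slope of $G$ on $e$. Let $r_*\in[t,R]$ be the infimum of $\liminf|e_n|$ over all sequences with $S(e_n)\to L$, and let $r=5r_*/6$. Then there is $\gamma>0$ such that $S(e)\leq L-\gamma$ whenever $|e|<r$. Also, there are edges with length in $[r,5r/4]$ and slope arbitrarily close to $L$.

Fix $0<\eps<\gamma$, and choose $0<\beta\leq\min\{r/4,\eps/(3r)\}$ with $\beta^2<\eps/12$. The set $P=\{e:|e|\geq r\}$ is complete for the sum metric of $M\times M$. Ekeland's principle \cite{Ekeland} gives $e_1=(a,b)\in P$ with $\ell:=|e_1|\leq 3r/2$, with $S(e_1)>L-\beta^2$, and with
\[
S(p,q)\leq S(e_1)+\beta\bigl(d(p,a)+d(q,b)\bigr)\qquad\text{for all }(p,q)\in P .
\]
The function $u=(r/4-d(\cdot,b))_+-(r/4-d(\cdot,a))_+$ is $1$-Lipschitz. Take $y\in S_Y$ with $G(e_1)=\|G(e_1)\|y$, and put $G'=G+\eps uy$. The slope of $G'$ on $e_1$ is
\[
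S(e_1)+\frac{\eps r}{2\ell}>L+\frac\eps4 .
\]
We check that no other slope is larger. On edges shorter than $r$, the slope is at most $L$. If $e\in P$ does not join the open balls of radius $r/4$ about $a$ and $b$, then $|u(e)|\leq r/4$, and the slope is at most $L+\eps/4$. Finally, let $e=(p,q)\in P$ join these balls, with $p$ near $a$, and put $D=d(p,a)+d(q,b)$. Then
\[
0\leq\frac{u(e)}{|e|}\leq\frac{r/2-D}{\ell-D}\leq\frac r{2\ell}-\frac D{3r}.
\]
As $\beta\leq\eps/(3r)$, the slope of $G'$ on $e$ is at most its slope on $e_1$. Thus $G'\in\SA(M,Y)$ and $\|G'-G\|_L\leq\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
In a length space, it suffices to subdivide an almost shortest curve. In the second case, fix $e=(p,q)$ and $t>0$. Let $\rho(x,x')$ be the infimum, over the chains from $x$ to $x'$, of $\sum|s|+\sum_{|s|>t}|s|$. This is a metric with $d\leq\rho\leq2d$, and it equals $d$ on edges of length at most $t$. Put
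\[
v=\min\{\rho(p,\cdot),\rho(p,q)\},\qquad G'=G+\kappa^{-1}vy,
\]
where $y\in S_Y$ and $G(e)=\|G(e)\|y$. On edges of length at most $t$ or at least $2|e|$, the slope of $G'$ is at most $1+1/\kappa$. Since $\|G'-G\|_L\leq2/\kappa$, the map $G'$ is not in $\overline{\SA(M,Y)}$. So Lemma \ref{lem:nonlocal} gives $\|G'\|_L\leq1+1/\kappa$. Evaluating on $e$, we get $\rho(p,q)\leq|e|+\kappa(|e|-\|G(e)\|)$, as required.
\end{proof}

\section{Maps with values in a Hilbert space}\label{sec:hilbert}

\begin{teo}\label{teo:hilbert}
Let $M$ be a metric space and let $H$ be a Hilbert space.
\begin{enumerate}
\item[(a)] $\NA(\F(M),H)$ is dense in $\Lip(M,H)$.
\item[(b)] If $M$ is a length space, then $(\F(M),H)$ has the BPBp, with $\eta(\eps)=10^{-24}\eps^{10}$ for $0<\eps\leq1$.
\end{enumerate}
\end{teo}

Part (b) applies to convex sets, to Riemannian manifolds and to all Banach spaces. In particular it applies to Gowers' space $X$, although $\NA(X,\ell_2)$ is not dense in the space of linear operators from $X$ to $\ell_2$ \cite{Gowers}. Both parts follow from one statement.

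\begin{prop}\label{prop:main}
Let $0<\eps\leq1$, $\kappa\geq1$ and $F\in B_{\Lip(M,H)}$. Suppose that all maps in $B_{\Lip(M,H)}$ within $\eps$ of $F$ are $\kappa$-divisible. If $\mu\in S_{\F(M)}$ and $y\in S_H$ satisfy $\langle\widehat F\mu,y\rangle>1-10^{-24}\eps^{10}$, then there are $G$ and $\xi$ with
\[
\|G\|_L=\|\xi\|=1,\qquad \widehat G\xi=y,\qquad\|G-F\|_L<\eps,\qquad\|\xi-\mu\|<\eps .
\]
\end{prop}

We need three lemmas. In all of them, $y\in S_H$ and $0<\sigma\leq1/100$ are fixed, and $\theta=\sigma^4/10$. Given $G\in B_{\Lip(M,H)}$, an edge $e$ is \emph{$\tau$-tight for $G$} if there is $y_e\in S_H$ with
\[
\|y_e-y\|\leq\theta\qquad\text{and}\qquad\langle G(e),y_e\rangle\geq(1-\tau)|e| .
\]
When $\tau\leq\theta$, this implies
\begin{equation}\label{eq:tight}
\langle G(e),y\rangle\geq(1-\sigma^2)|e| .
\end{equation}
The first lemma produces edges which are as tight as we wish, but in slightly different directions.

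\begin{lem}\label{lem:tight}
Let $\|F\|_L\leq1$ and $\mu\in S_{\F(M)}$ satisfy $\langle\widehat F\mu,y\rangle>1-\eta$, where $\eta=\sigma^{10}/2000$. Then there is $G$ with $\|G\|_L\leq1$ and $\|G-F\|_L\leq3\sigma$ which has the following property. For every $\tau>0$ there is a finite sum $\nu=\sum a_i\partial e_i$, with $a_i>0$ and each $e_i$ $\tau$-tight for $G$, such that
\[
\sum a_i|e_i|\leq1+\sigma\qquad\text{and}\qquad\|\nu-\mu\|\leq2\sigma .
\]
\end{lem}

\begin{proof}
Put $f=\langle F,y\rangle$. Choose a convex combination $\nu_0$ of molecules with $\|\nu_0-\mu\|\leq\sigma$ and $f(\nu_0)>1-\eta$. For $m\in\Mol(M)$, let
\[
\psi(m)=\max\bigl\{s\in\R:\|(1-\sigma)\widehat Fm+sy\|\leq1\bigr\},\qquad c(m)=\min\{\psi(m),2\sigma\}.
\]
Then $\sigma\leq c(m)\leq1-(1-\sigma)f(m)$. On the linear span of the molecules, consider the sublinear functional
\[
N(\zeta)=\inf\Bigl\{\sum\lambda_jc(m_j):\zeta=\sum\lambda_jm_j,\ \lambda_j\geq0,\ m_j\in\Mol(M)\Bigr\},
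\]
where the sums are finite. We have $N(\nu_0)\leq1-(1-\sigma)f(\nu_0)<\sigma+\eta$.

By the Hahn--Banach theorem there is a linear $u\leq N$ with $u(\nu_0)=N(\nu_0)$. Since $-c(-m)\leq u(m)\leq c(m)$ for every molecule, $u$ is a $2\sigma$-Lipschitz function on $M$, and $G=(1-\sigma)F+uy$ satisfies $\|G\|_L\leq1$. Clearly $\|G-F\|_L\leq3\sigma$.

We may assume $\tau\leq\theta^2/4$. Write $\nu_0=\sum\lambda_jm_j$ with $\lambda_j>0$ and
\[
\sum\lambda_jc(m_j)<\min\{N(\nu_0)+\tau^2,\ \sigma+\eta\}.
\]
Then $\sum\lambda_j\leq1+\sigma$, and
\[
\sum\lambda_j\bigl(c(m_j)-u(m_j)\bigr)<\tau^2,\qquad\sum\lambda_j\bigl[(c(m_j)-\sigma)+\sigma(1-f(m_j))\bigr]<2\eta .
\]
All the terms in these sums are non-negative. Discard $j$ if $c(m_j)-u(m_j)>\tau$, or if the square bracket is at least $\sigma\theta^2/4$. The discarded $\lambda_j$ add up to at most $\tau+8\eta/(\sigma\theta^2)\leq\sigma$.

For each remaining $j$ we have $c(m_j)<2\sigma$, so $c(m_j)=\psi(m_j)$ and therefore $\|\widehat Gm_j\|\geq1-\tau$. Moreover,
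\[
\langle\widehat Gm_j,y\rangle\geq(1-\sigma)(1-\theta^2/4)+\sigma-\tau\geq1-\theta^2/2 .
\]
Hence $\widehat Gm_j/\|\widehat Gm_j\|$ is within $\theta$ of $y$. Let $\nu$ be the sum of the remaining terms $\lambda_jm_j$.
\end{proof}

The second lemma opens gaps. Put $f=\langle G,y\rangle$. A finite set $E$ of edges is \emph{separated for $G$} if any two distinct members $e=(p,q)$ and $e'=(p',q')$ satisfy
\[
d(p,p')\geq3\ell\quad\text{or}\quad|f(p)-f(p')|>(1+3\sigma)\ell,\qquad\text{where }\ell=\max\{|e|,|e'|\}.
\]

\begin{lem}\label{lem:sep}
Let $G$ be $\kappa$-divisible, let $0<\tau_0\leq\theta$, and put $\tau=\sigma\tau_0/(6\kappa)$. Let $\nu=\sum_{i=1}^na_i\partial e_i$, with $a_i>0$ and each $e_i$ $\tau$-tight for $G$, and put $\Lambda=\sum a_i|e_i|$. Then there are a separated set $E$ of $\tau_0$-tight edges and numbers $b_e>0$ such that
\[
\Bigl\|\nu-\sum_{e\in E}b_e\partial e\Bigr\|\leq18\sigma\Lambda .
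\]
\end{lem}

\begin{proof}
Write $e_i=(p_i,q_i)$, $y_i=y_{e_i}$ and $I_i=[f(p_i),f(q_i)]$. Fix an integer $J\geq n/\sigma$. Define scales $h_1=\sigma\min_i|e_i|$ and $h_{l+1}=\sigma h_l/3$, and put $t=\min\{\sigma h_J/2,\ \tau\min_i|e_i|\}$. Divisibility gives chains $\Gamma_i$ from $p_i$ to $q_i$, of length at most $(1+\sigma)|e_i|$, such that
\begin{equation}\label{eq:defect}
\sum_{s\in\Gamma_i}\bigl(|s|-\langle G(s),y_i\rangle\bigr)+\sum_{s\in\Gamma_i,\ |s|>t}|s|\leq3\kappa\tau|e_i|=\frac{\sigma\tau_0}2|e_i| .
\end{equation}
For $r\in I_i$, let $x_i(r)$ be the first point of $\Gamma_i$ at which $f\geq r$.

\emph{Choice of a grid.} Let $C_i=\{r\in I_i:f(x_i(r))>r+t\}$. Every $r\in C_i$ lies between the values of $f$ at the ends of a step longer than $t$. So $\Leb(C_i)\leq\sigma|e_i|$ by \eqref{eq:defect}. Next let
\[
B_i(h)=\bigl\{r\in I_i:\ \sigma h<d(x_i(r),x_j(r))<3h\text{ for some $j$ with }r\in I_j\bigr\}.
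\]
The intervals $(\sigma h_l,3h_l)$ are disjoint, so each $r$ belongs to at most $n$ of the sets $B_i(h_l)$. Hence some $h\in\{h_1,\dots,h_J\}$ satisfies $\sum a_i\Leb(B_i(h))\leq\sigma\Lambda$. Fix this $h$ and put $D_i=B_i(h)\cup C_i$. For $k\in\mathbb Z$ let
\[
r_k=r_0+kh,\qquad r_k'=r_k+(1-5\sigma)h .
\]
By averaging over $r_0\in[0,h]$, we can choose $r_0$ so that
\begin{equation}\label{eq:grid}
\sum_i a_i\,h\,\#\{k:r_k\in D_i\text{ or }r_k'\in D_i\}\leq4\sigma\Lambda .
\end{equation}

\emph{Cutting.} If $r_k,r_k'\in I_i$, let $\Gamma_{ik}$ be the part of $\Gamma_i$ from $x_i(r_k)$ to $x_i(r_k')$. For fixed $i$, these parts have no step in common. Call $(i,k)$ \emph{good} if $r_k,r_k'\in I_i\setminus D_i$ and
\[
\sum_{s\in\Gamma_{ik}}\bigl(|s|-\langle G(s),y_i\rangle\bigr)\leq\tau_0h/2 .
\]
By \eqref{eq:defect}, this inequality fails for at most $\sigma|e_i|/h$ values of $k$. The number of $k$ with $r_k,r_k'\in I_i$ lies between $\Leb(I_i)/h-2$ and $\Leb(I_i)/h+1$. Let $n_i$ be the number of $k$ for which $(i,k)$ is good. Using \eqref{eq:tight}, \eqref{eq:grid} and $h\leq\sigma|e_i|$, we obtain
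\begin{equation}\label{eq:count}
(1-8\sigma)\Lambda\leq\sum a_ihn_i\leq(1+\sigma)\Lambda .
\end{equation}

For good $(i,k)$ put $e_{ik}=(x_i(r_k),x_i(r_k'))$. Then $f(e_{ik})$ is within $\sigma h/2$ of $(1-5\sigma)h$. In particular $|e_{ik}|\geq h/2$, so
\[
\langle G(e_{ik}),y_i\rangle\geq|e_{ik}|-\tau_0h/2\geq(1-\tau_0)|e_{ik}| .
\]
Thus $e_{ik}$ is $\tau_0$-tight, and \eqref{eq:tight} gives $|e_{ik}|\leq(1-4\sigma)h$. Each good $\Gamma_{ik}$ has length at least $(1-6\sigma)h$. Adding the lengths of the unused steps, we get
\[
\Bigl\|\nu-\sum_{(i,k)\text{ good}}a_i\partial e_{ik}\Bigr\|\leq(1+\sigma)\Lambda-(1-6\sigma)(1-8\sigma)\Lambda\leq15\sigma\Lambda .
\]

\emph{Merging.} For each $k$, select a maximal set of good pairs $(j,k)$ whose points $x_j(r_k)$ are at mutual distance at least $3h$. Let $E$ consist of the corresponding edges. Initial points of edges with different $k$ have $f$-values differing by at least $h-t>(1+3\sigma)(1-4\sigma)h$. So $E$ is separated.

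If $(i,k)$ is good and not selected, then $d(x_i(r_k),x_j(r_k))<3h$ for some selected $(j,k)$. Since $r_k\notin B_i(h)$, this distance is at most $\sigma h$. It follows that $d(x_i(r_k'),x_j(r_k'))<3h$, and so this distance is also at most $\sigma h$. Replacing $\partial e_{ik}$ by $\partial e_{jk}$ therefore costs at most $2\sigma h$. By \eqref{eq:count}, all these replacements together cost at most $3\sigma\Lambda$.
\end{proof}

The third lemma turns all the edges of a separated set in the direction of $y$, without increasing the Lipschitz constant.

\begin{lem}\label{lem:rot}
Let $\|G\|_L\leq1$ and $\tau_0\leq\theta$, and let $E$ be a separated set of $\tau_0$-tight edges for $G$. Then there is $G'$ with $\|G'\|_L\leq1$, $\|G'-G\|_L\leq3\sigma$, and
\[
\langle G'(e),y\rangle\geq(1-\tau_0)|e|\qquad\text{for every }e\in E .
\]
\end{lem}

\begin{proof}
We regard $M$ as a subset of $X=\F(M)$ and construct $G'$ on all of $X$, where Lipschitz bounds can be checked locally. For $e=(p,q)\in E$ and $z\in X$, put
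\[
g_e(z)=\|z-p\|-|e|-(1-\sigma)\bigl(f(z)-f(q)\bigr),\qquad U_e=\{g_e\leq\sigma^2|e|\}.
\]
Then $g_e$ is $2$-Lipschitz, $g_e(q)=0$ and $g_e(p)\leq0$. By \eqref{eq:tight}, every $z\in U_e$ satisfies
\[
\|z-p\|-(1-\sigma)\bigl(f(z)-f(p)\bigr)\leq(\sigma+2\sigma^2)|e| .
\]
Since $|f(z)-f(p)|\leq\|z-p\|$, this yields
\[
\|z-p\|\leq(1+2\sigma)|e|,\qquad-\sigma|e|\leq f(z)-f(p)\leq(1+2\sigma)|e| .
\]
As $E$ is separated, the closed sets $U_e$ are pairwise disjoint.

Define
\[
v=(1-\sigma)f+\min\Bigl\{0,\ \min_{e\in E}g_e\Bigr\}.
\]
This is the minimum of $(1-\sigma)f$ and of functions of the form $\|\cdot-p\|+\text{const}$, so it is $1$-Lipschitz. For $e=(p,q)\in E$ we have $v(e)=(1-\sigma)f(e)+g_e(q)-g_e(p)=|e|$.

Let $R_e$ be a rotation of $H$ with $R_ey_e=y$ and $\|R_e-I\|=\|y_e-y\|\leq\theta$. Put
\[
\chi_e=\min\Bigl\{1,\Bigl(2-\frac{2g_e}{\sigma^2|e|}\Bigr)_+\Bigr\},\qquad W(z)=\sum_{e=(p,q)\in E}\chi_e(z)\,(R_e-I)\widehat G(z-p).
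\]
The summand indexed by $e$ vanishes outside $U_e$. Its Lipschitz constant is at most $\theta+8\theta/\sigma^2\leq\sigma^2$. Hence $W$ is $\sigma^2$-Lipschitz, locally and therefore globally. Set
\[
G'=(1-\sigma)(\widehat G+W)+\sigma vy .
\]
Then $\|G'-G\|_L\leq2\sigma+\sigma^2\leq3\sigma$.

Let $z\in X$. Suppose first that $g_e(z)<\sigma^2|e|/2$ for some $e$. Near $z$, the map $\widehat G+W$ equals $R_e\widehat G$ plus a constant, so $G'$ is $1$-Lipschitz there. Otherwise $v=(1-\sigma)f$ near $z$, and the Lipschitz constant of $G'$ there is at most
\[
(1-\sigma)(1+\sigma^2)+\sigma(1-\sigma)=1-\sigma^3 .
\]
Thus $\|G'\|_L\leq1$. Finally, $G'(e)=(1-\sigma)R_eG(e)+\sigma|e|y$ for $e\in E$, and $\langle R_eG(e),y\rangle=\langle G(e),y_e\rangle\geq(1-\tau_0)|e|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\sigma_n=2^{-n}\eps/100$ and $\eta_n=\sigma_n^{10}/2000$ for $n\geq0$. Starting with $F_0=F$ and $\mu_0=\mu$, we construct $F_n\in B_{\Lip(M,H)}$ and $\mu_n\in S_{\F(M)}$ such that
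\[
\langle\widehat F_n\mu_n,y\rangle>1-\eta_n,\qquad\|F_{n+1}-F_n\|_L\leq6\sigma_n,\qquad\|\mu_{n+1}-\mu_n\|\leq42\sigma_n .
\]
The first condition holds for $n=0$ by hypothesis.

Given $F_n$ and $\mu_n$, apply Lemma \ref{lem:tight} with $\sigma=\sigma_n$. The resulting map $G$ is within $12\sigma_0<\eps$ of $F$, so it is $\kappa$-divisible. Take $\tau_0=\eta_{n+1}/2\leq\theta$, and use Lemma \ref{lem:tight} with the value of $\tau$ required by Lemma \ref{lem:sep}. We obtain a separated set $E$ of $\tau_0$-tight edges, and $\nu'=\sum_{e\in E}b_e\partial e$ with $b_e>0$ and
\[
\|\nu'-\mu_n\|\leq2\sigma_n+18\sigma_n(1+\sigma_n)\leq21\sigma_n .
\]
Let $F_{n+1}$ be the map given by Lemma \ref{lem:rot}. Then
\[
\langle\widehat F_{n+1}\nu',y\rangle\geq(1-\tau_0)\sum b_e|e|\geq(1-\tau_0)\|\nu'\| .
\]
So $\mu_{n+1}=\nu'/\|\nu'\|$ completes the inductive step.

Both sequences converge. Their limits $G$ and $\xi$ satisfy $\|G\|_L\leq1$, $\|\xi\|=1$ and $\langle\widehat G\xi,y\rangle=1$, whence $\widehat G\xi=y$. Moreover $\|G-F\|_L\leq12\sigma_0<\eps$ and $\|\xi-\mu\|\leq84\sigma_0<\eps$.
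\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:hilbert}]
Part (b) follows from Propositions \ref{prop:div} and \ref{prop:main}, with $y=\widehat F\mu/\|\widehat F\mu\|$.

For (a), let $\|F\|_L=1$ and $\rho=\dist(F,\SA(M,H))$. If $\rho=0$, we are done. Otherwise, by Proposition \ref{prop:div}, all maps in the unit ball within $\rho/2$ of $F$ are $(5/\rho)$-divisible. So Proposition \ref{prop:main} applies for every $\eps\leq\rho/2$, with a molecule $\mu$ at which $\widehat F$ is close enough to attaining its norm.
\end{proof}

In the next section we need to prescribe the value taken at the norming point.

\begin{cor}\label{cor:direction}
Let $F\in\Lip(M,H)$ have norm one, and let $y\in S_H$ be in the closure of $\widehat F(\Mol(M))$. For every $0<\eps\leq1$ there are $G$ and $\xi$ with $\|G\|_L=\|\xi\|=1$, $\widehat G\xi=y$ and $\|G-F\|_L<\eps$.
\end{cor}

\begin{proof}
Let $Q$ be the orthogonal projection onto $y^\perp$, and put $F_1=F-\frac\eps2QF$. Then $F_1$ also satisfies the hypotheses. If $F_1\notin\overline{\SA(M,H)}$, apply Propositions \ref{prop:div} and \ref{prop:main} to $F_1$, as in the preceding proof.

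Otherwise, take norm-one maps $G_k\to F_1$ and molecules $m_k$ such that $y_k=\widehat G_km_k$ has norm one and $\langle y_k,y\rangle\geq0$. Since $\|\widehat F_1m_k\|^2\leq1-\frac\eps2\|Q\widehat Fm_k\|^2$, we have $Q\widehat Fm_k\to0$, and so $y_k\to y$. For large $k$, compose $G_k$ with a rotation close to the identity which takes $y_k$ to $y$.
\end{proof}

Part (b) of Theorem \ref{teo:hilbert} does not hold for all metric spaces.

\begin{ejem}
There is a countable, bounded, uniformly discrete metric space $M$ such that $(\F(M),\ell_2)$ fails the BPBp.
\end{ejem}

\begin{proof}
Let $\eps=1/28$ and $\eta=1/j$, where $j\geq2$ is an integer. Give $\Omega=\{0,1\}^n$ the uniform probability $\mathbb P$ and the normalized Hamming distance $\rho$. By concentration of measure \cite{Ledoux}, we can take $n$ to be a multiple of $j$ so large that the closed $\eta$-neighbourhood of any set of measure at least $\eps$ has measure greater than $1-\eps$.

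Let $M_j=\Omega\times\{0,1\}$. Put $d((x,0),(x',1))=1$ if $\rho(x,x')\leq\eta$, and let all other non-zero distances be $2$. Define
\[
F(x,i)=\bigl(i\sqrt{1-\eta},\ x/\sqrt n\bigr)\in\ell_2,\qquad\mu=2^{-n}\sum_{x\in\Omega}\bigl(\delta_{(x,1)}-\delta_{(x,0)}\bigr).
\]
Then $\|F\|_L=\|\mu\|=1$ and $\|\widehat F\mu\|>1-\eta$.

Suppose that $\|G\|_L=\|\xi\|=\|\widehat G\xi\|=1$, with $\|G-F\|_L<\eps$ and $\|\xi-\mu\|<\eps$. Put $y=\widehat G\xi$ and $g_i(x)=\langle G(x,i),y\rangle$. Write $\xi$ as a convex combination of molecules. Each molecule $m$ that appears satisfies $\widehat Gm=y$, so $\|\widehat Fm-\widehat F\mu\|<3\eps$ and the first coordinate of $\widehat Fm$ exceeds $1/2$. Hence $m=\delta_{(x',1)}-\delta_{(x,0)}$, where $\rho(x,x')\leq\eta$ and $g_1(x')=g_0(x)+1$. Thus, for $T\subseteq\R$, the indicator function of $\{(x,i):g_i(x)-i\in T\}$ annihilates $\xi$. It is $1$-Lipschitz, so
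\[
\bigl|\mathbb P(g_1-1\in T)-\mathbb P(g_0\in T)\bigr|<\eps .
\]
Let $s$ be the least number with $\mathbb P(g_0\leq s)\geq\eps$. Concentration gives $\mathbb P(g_1\leq s+1)>1-\eps$. Hence $\mathbb P(g_0=s)>1-3\eps$ and $\mathbb P(g_1=s+1)>1-4\eps$. So $A=\{g_0=s,\ g_1=s+1\}$ has measure greater than $3/4$.

If $x,x'\in A$ and $\rho(x,x')\leq\eta$, then $G(x',1)-G(x,0)=y=G(x',1)-G(x',0)$. Therefore distinct level sets of $G(\cdot,0)$ in $A$ are more than $\eta$ apart. One of them has measure greater than $1/2$: otherwise we could group them into two sets of measure at least $1/8$, contradicting concentration. This level set contains two antipodal points, and so $\|G-F\|_L\geq1/2$, a contradiction.

Now glue the spaces $M_j$ at their base points to obtain $M$. Then $\F(M)$ is the $\ell_1$-sum of the spaces $\F(M_j)$. The BPBp passes from an $\ell_1$-sum in the domain to its summands, with the same function $\eta(\cdot)$ \cite[Theorem 2.1]{ACKLM}. Hence $(\F(M),\ell_2)$ fails it.
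\end{proof}

\section{From Hilbert spaces to other range spaces}\label{sec:other}

\begin{teo}\label{teo:finite}
For every metric space $M$ and every finite-dimensional Banach space $Y$, the set $\NA(\F(M),Y)$ is dense in $\Lip(M,Y)$.
\end{teo}

The reduction to the Hilbert case rests on a fact of convex geometry. After a small linear perturbation, a compact subset of the unit ball touches the sphere at a point where an ellipsoid fits locally between the two.

\begin{lem}\label{lem:contact}
Let $Y$ be finite-dimensional, let $K\subseteq B_Y$ be a compact symmetric set which meets $S_Y$, and let $0<\eps<1/3$. There are a linear map $A$ on $Y$ with $\|A-I\|\leq3\eps$, a point $y\in A(K)\cap S_Y$, a neighbourhood $U$ of $y$, and a Euclidean norm $|\cdot|$ on $Y$ with $|y|=1$, such that:
\begin{enumerate}
\item[(a)] $\|z\|<1$ for $z\in A(K)\setminus\{\pm y\}$;
\item[(b)] $|z|\leq1$ for $z\in A(K)\cap U$;
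\item[(c)] $\|z\|\leq|z|$ for $z\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an inner product on $Y$, denoted by a dot, with norm $|\cdot|_0$. Let $\sigma>0$ be small. The constants implicit in $O(\sigma)$ depend only on $Y$ and the inner product. Put
\[
\Theta(x)=\|x\|+\sigma|x|_0^2-\sigma^{-1}\dist_0(x,K)^2 .
\]
The function $\Theta+\sigma^{-1}|\cdot|_0^2$ is convex. For $|p|_0\leq\sigma$, the function $\Theta(x)+p\cdot x$ attains a global maximum.

We first show that these maximizers do not form a null set, by the argument of Jensen's lemma \cite[Lemma A.3]{CIL}. Let $x_i$ be a maximizer for $p_i$, $i=1,2$. Convexity and maximality give, for all $x$,
\[
\Theta(x_2)-p_2\cdot(x-x_2)-\sigma^{-1}|x-x_2|_0^2\leq\Theta(x)\leq\Theta(x_2)-p_2\cdot(x_1-x_2)-p_1\cdot(x-x_1).
\]
So $(p_1-p_2)\cdot(x-x_1)\leq\sigma^{-1}|x-x_2|_0^2$ for all $x$, which implies $|p_1-p_2|_0\leq4\sigma^{-1}|x_1-x_2|_0$. Thus a ball is a Lipschitz image of the set of maximizers, and this set is not null. By Alexandrov's theorem \cite[Theorem A.2]{CIL}, we can choose $p$ and a maximizer $x\neq0$ at which $\|\cdot\|$ has a second-order Taylor expansion.

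Let $x^*$ be the derivative of the norm at $x$. Let $k_0\in K$ be $|\cdot|_0$-nearest to $x$, and put $w=x-k_0$. Comparing $x$ with a point of $K\cap S_Y$ shows that $w=O(\sigma)$ and $\|x\|=1+O(\sigma)$. Define
\[
\lambda(z)=x^*(z)+(2\sigma x+p)\cdot z,\qquad a=\lambda(k_0)=1+O(\sigma),\qquad s=\lambda/a .
\]
Then $s-x^*=O(\sigma)$. For $k\in K$ write $v=k-k_0$ and $D(v)=\|x+v\|-x^*(x+v)\geq0$. Since $x+v=k+w$ is within $|w|_0$ of $K$, the maximality of $x$ yields
\begin{equation}\label{eq:max}
D(v)+\sigma|v|_0^2\leq a\bigl(1-s(k)\bigr).
\end{equation}
Put $y=x/\|x\|$ and $Pz=z-x^*(z)y$, and define
\[
Az=s(z)y+(1-\eps)P\bigl(z+s(z)w\bigr).
\]
Then $Ak_0=y$. Also $A-I=-\eps P+O(\sigma)$, so $\|A-I\|\leq3\eps$ for small $\sigma$, and $A$ is invertible. For $k\in K$, abbreviating $s(k)$ to $s$, we have
\begin{equation}\label{eq:Ak}
Ak=sy+(1-\eps)\bigl(Pv-(1-s)Pw\bigr)=(1-\eps)(x+v)+by-(1-\eps)(1-s)Pw,
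\end{equation}
where $b=s-(1-\eps)x^*(x+v)=\eps s+O(\sigma)$.

To prove (a), we may assume by symmetry that $s\geq0$ and $k\neq k_0$. Then $s<1$ by \eqref{eq:max}. If $b\geq0$, then \eqref{eq:Ak} and \eqref{eq:max} give
\[
\|Ak\|\leq s+(1-\eps)D(v)+(1-s)\|Pw\|\leq s+(1-s)\bigl(1-\eps+O(\sigma)\bigr).
\]
If $b<0$, then $b=O(\sigma)$ and $\|Ak\|\leq1-\eps+O(\sigma)$. So (a) holds for small $\sigma$. We now fix such a $\sigma$, small enough that also $(1-\eps)^2a\|x\|<1$.

There is a quadratic form $q\geq0$ on $\ker x^*$ with $\|y+h\|=1+q(h)+o(|h|_0^2)$. By homogeneity, $D(v)=q(Pv)/\|x\|+o(|v|_0^2)$. Choose $\tau>0$ so that $\tau|Pz|_0^2\leq\sigma\|x\|\,|z|_0^2$ for all $z$, and put
\[
Q(h)=2q(h)+\tau|h|_0^2,\qquad|z|^2=x^*(z)^2+Q(Pz).
\]
This is a Euclidean norm with $|y|=1$. For small $h\in\ker x^*$ we have $\|y+h\|^2\leq1+Q(h)$, which gives (c) near $y$.

Finally, let $k\to k_0$ in $K$. By \eqref{eq:max} we eventually have
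\[
Q(Pv)\leq2\|x\|\bigl(D(v)+\sigma|v|_0^2\bigr)\leq2a\|x\|(1-s).
\]
Since $1-s=O(|v|_0)$, it follows from \eqref{eq:Ak} that
\[
|Ak|^2=s^2+(1-\eps)^2Q(Pv)+o(1-s)\leq1-2\bigl(1-(1-\eps)^2a\|x\|-o(1)\bigr)(1-s).
\]
This is at most $1$ for $k$ near $k_0$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:finite}]
Let $\|F\|_L=1$, and apply Lemma \ref{lem:contact} to the closure $K$ of $\widehat F(\Mol(M))$. It suffices to approximate $F_1=AF$. Choose $r>0$ such that $U$ contains the $\|\cdot\|$-ball of radius $2r$ about $y$. By (a) and compactness, there is $\gamma>0$ such that $\|z\|\leq1-\gamma$ whenever $z\in A(K)$ is at distance at least $r$ from $\pm y$.

Consider the metric
\[
d'(p,q)=\max\bigl\{d(p,q),\ |F_1(p)-F_1(q)|\bigr\},
\]
which is bi-Lipschitz equivalent to $d$. By (b), it agrees with $d$ on every edge $e$ with $F_1(e)/|e|\in\pm U$. Hence $F_1\colon(M,d')\to(Y,|\cdot|)$ and $y$ satisfy the hypotheses of Corollary \ref{cor:direction}. We obtain a map $G$ which is $1$-Lipschitz from $(M,d')$ to $(Y,|\cdot|)$, and a norm-one $\xi\in\F(M,d')$, with $\widehat G\xi=y$. We can make $\|G-F_1\|_L$, computed for $d$ and $\|\cdot\|$, as small as we wish, and in particular less than $\min\{r,\gamma\}$.

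Let $e$ be an edge, with $|e|$ its $d$-length. If $F_1(e)/|e|$ is within $r$ of $y$ or $-y$, then $G(e)/|e|\in\pm U$, and (c) gives $\|G(e)\|\leq|G(e)|\leq|e|$. Otherwise $\|G(e)\|\leq(1-\gamma)|e|+\gamma|e|=|e|$. So $\|G\|_L\leq1$ for the original metric and norm. Since $d\leq d'$, the element $\xi$ lies in $B_{\F(M,d)}$, and $\|\widehat G\xi\|=\|y\|=1$.
\end{proof}

A map $F$ is \emph{Lipschitz compact} when $\widehat F$ is compact. In general, compact operators need not be limits of norm attaining ones \cite{Martin}. For Lipschitz-free domains we get the following.

\begin{cor}
Let $M$ be a metric space and let $Y$ be a Banach space. Every finite-rank operator from $\F(M)$ to $Y$ is a limit of norm attaining finite-rank operators. If $Y$ or $\Lip(M,\R)$ has the approximation property, the same is true of $\widehat F$ for every Lipschitz compact map $F\colon M\to Y$.
\end{cor}

\begin{proof}
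Apply Theorem \ref{teo:finite} to the range of the operator. Under either approximation hypothesis, compact operators from $\F(M)$ to $Y$ are limits of finite-rank ones.
\end{proof}

In view of Uhl's theorem, one might expect Theorems \ref{teo:hilbert}(a) and \ref{teo:finite} to be special cases of a result for all ranges with the RNP. The last example shows that there is no such result.

\begin{ejem}
For every $0<\alpha\leq1/2$ there are a compact convex set $M\subseteq\ell_2$ and a uniformly convex space $Y$, at Banach--Mazur distance at most $1+\alpha$ from $\ell_2$, such that $\NA(\F(M),Y)$ is not dense in $\Lip(M,Y)$.
\end{ejem}

\begin{proof}
Put $\beta=\alpha/20$, $\omega=\beta/8$ and $\eps=\beta/10$, and fix $w_n>0$ with $\sum w_n^2=\omega^2$. Let $Y$ be the space of square-summable sequences $z=(s,(a_n,b_n)_{n\geq1})$ with the norm
\[
\|z\|^2=(1-\alpha)\|z\|_2^2+\alpha\Bigl(s^2+\sum_nN_n(z)^2\Bigr),\qquad N_n(z)=w_n|s|+|a_n|+|b_n| .
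\]
This norm is uniformly convex, and $\|z\|_2\leq\|z\|\leq(1+\alpha)\|z\|_2$. If $a_nb_n=0$ for all $n$, then $\|z\|\leq(1+\omega)\|z\|_2$.

Choose $c_n>0$ with $4\pi(1+\alpha)(\sum n^2c_n^2)^{1/2}\leq\omega$, and let
\[
M=\{(t,x)\in\R\oplus_2\ell_2:\ 0\leq t\leq1,\ 0\leq x_n\leq c_n\}.
\]
Let $\varphi_n(t)$ be the truncation of $2\sin(2\pi nt)$ to $[-1,1]$, with positive and negative parts $\varphi_n^\pm$. Let $u_0$ be the unit coordinate vector corresponding to $s$. Define
\[
F_0(t,x)=\bigl(0,(\varphi_n^+(t)x_n,\ \varphi_n^-(t)x_n)_n\bigr),\qquad F=(1+\beta)\,t\,u_0+F_0 .
\]
Separating the increments of $x_n$ from those of $\varphi_n^\pm$, we find
\[
\|F_0\|_L\leq1+\beta/4,\qquad1+\beta\leq\|F\|_L\leq(1+\beta)(1+\omega)+\omega\leq1+2\beta .
\]

Suppose that $\|G-F\|_L\leq\eps$, and that $y=\widehat G\mu$ has norm $L=\|G\|_L$ for some $\mu\in S_{\F(M)}$. Then $1+0.9\beta\leq L\leq1+3\beta$. The number $c=(1+\beta)\langle t,\mu\rangle$ satisfies $|c|\,\|u_0\|\geq L-\eps-\|F_0\|_L\geq0.55\beta$, so $|c|>\eps$. Thus $\langle t,\mu\rangle\neq0$, and the $s$-coordinate of $y$, which is within $\eps$ of $c$, is not zero. Take $y^*\in S_{Y^*}$ with $y^*(y)=L$.

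Fix $n$. Let $(a_n,b_n)$ be the corresponding coordinates of $y$, and put $r=N_n(y)>0$. If $|a_n|\leq|b_n|$, let $u$ be the unit coordinate vector corresponding to $a_n$, and let $T_n=\{t\in(0,1):2\sin(2\pi nt)>1\}$. Otherwise, let $u$ correspond to $b_n$, and let $T_n=\{t\in(0,1):2\sin(2\pi nt)<-1\}$. In both cases, the numbers $N_n(y\pm ru)$ are $2r$ and $2m$ in some order, where $m=r-\min\{|a_n|,|b_n|\}\geq r/2$. Hence
\[
N_n(y+ru)^2+N_n(y-ru)^2-2N_n(y)^2\geq3r^2 .
\]
If $\|\zeta-u\|\leq\eps$, then $N_n(\zeta-u)\leq2\eps$, so replacing $u$ by $\zeta$ lowers the left side by at most $16\eps r^2$. All the summands of $\|\cdot\|^2$ are convex, and therefore
\begin{equation}\label{eq:second}
\begin{split}
\|y+r\zeta\|^2+\|y-r\zeta\|^2-2L^2&\geq r^2\bigl(2(1-\alpha)(1-2\eps)+\alpha(3-16\eps)\bigr)\\
&\geq r^2(2+18\beta)\geq r^2(2L^2+5\beta).
\end{split}
\end{equation}

We claim that there is $\gamma>0$ such that $|y^*(G(q)-G(p))|\leq(L-\gamma)d(p,q)$ whenever $d(p,q)\leq\gamma$ and the midpoint of $p$ and $q$ has its $t$-coordinate in $T_n$. Otherwise there is a sequence of such pairs $p,q$, with midpoints $z$ and distances $2h\to0$, along which $y^*(G(q)-G(p))/(2h)\to L$. By uniform convexity, both $(G(z)-G(p))/h$ and $(G(q)-G(z))/h$ tend to $y$. Obtain $z'\in M$ from $z$ by adding $\pm rh$ to the coordinate $x_n$; one of the signs is admissible when $h$ is small. Then $F(z')-F(z)=\pm rhu$, so $G(z')-G(z)=\pm rh\zeta$ with $\|\zeta-u\|\leq\eps$. By the parallelogram law in $M$,
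\[
\|y+r\zeta\|^2+\|y-r\zeta\|^2\leq L^2\,\frac{d(p,z')^2+d(z',q)^2}{h^2}+o(1)=2L^2(1+r^2)+o(1).
\]
This contradicts \eqref{eq:second} and proves the claim.

Let $\Phi$ be a $1$-Lipschitz function on $[0,1]$ whose derivative vanishes outside a compact subset of $T_n$. By the claim, the functions $y^*\circ G\pm\gamma\,\Phi(t)$ are locally $L$-Lipschitz, and so $L$-Lipschitz on the convex set $M$. Evaluating them at $\mu$ gives $\langle\Phi(t),\mu\rangle=0$. The projection $t\colon M\to[0,1]$ sends $\mu$ to an element $\psi$ of $\F([0,1])=L_1[0,1]$, with $\langle\Phi(t),\mu\rangle=\int\Phi'\psi$. We conclude that $\psi=0$ almost everywhere on $T_n$, for every $n$. But $\int_{T_n}|\psi|\to\frac13\int_0^1|\psi|$ by periodicity. Hence $\psi=0$, which contradicts $\int_0^1\psi=\langle t,\mu\rangle\neq0$.
\end{proof}

We do not know whether Theorem \ref{teo:hilbert}(a) holds for the ranges $\ell_p$ with $1<p<\infty$ and $p\neq2$, or whether Theorem \ref{teo:hilbert}(b) has an analogue for all finite-dimensional ranges.

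\begin{thebibliography}{99}

\bibitem{AAGM} M.~D. Acosta, R.~M. Aron, D.~Garc\'ia, M.~Maestre, \emph{The Bishop--Phelps--Bollob\'as theorem for operators}, J. Funct. Anal. 254 (2008), 2780--2799.

\bibitem{AGPP} R.~J. Aliaga, C.~Gartland, C.~Petitjean, A.~Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. 375 (2022), 3529--3567.

\bibitem{ACKLM} R.~Aron, Y.~S. Choi, S.~K. Kim, H.~J. Lee, M.~Mart\'in, \emph{The Bishop--Phelps--Bollob\'as version of Lindenstrauss properties A and B}, Trans. Amer. Math. Soc. 367 (2015), 6085--6101.

\bibitem{BP} E.~Bishop, R.~R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. 67 (1961), 97--98.

\bibitem{Bollobas} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps}, Bull. London Math. Soc. 2 (1970), 181--182.

\bibitem{Bourgain} J.~Bourgain, \emph{On dentability and the Bishop--Phelps property}, Israel J. Math. 28 (1977), 265--271.

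\bibitem{CCGMR} B.~Cascales, R.~Chiclana, L.~Garc\'ia-Lirola, M.~Mart\'in, A.~Rueda Zoca, \emph{On strongly norm attaining Lipschitz maps}, J. Funct. Anal. 277 (2019), 1677--1717.

\bibitem{CGMR} R.~Chiclana, L.~Garc\'ia-Lirola, M.~Mart\'in, A.~Rueda Zoca, \emph{Examples and applications of the density of strongly norm attaining Lipschitz maps}, arXiv:1907.07698.

\bibitem{CM} R.~Chiclana, M.~Mart\'in, \emph{The Bishop--Phelps--Bollob\'as property for Lipschitz maps}, arXiv:1901.02956.

\bibitem{CCM} G.~Choi, Y.~S. Choi, M.~Mart\'in, \emph{Emerging notions of norm attainment for Lipschitz maps between Banach spaces}, arXiv:1907.01936.

\bibitem{CJ} G.~Choi, M.~Jung, \emph{On absolute strong exposure for Lipschitz maps}, arXiv:2607.08367.

\bibitem{CK} Y.~S. Choi, S.~K. Kim, \emph{The Bishop--Phelps--Bollob\'as theorem for operators from $L_1(\mu)$ to Banach spaces with the Radon--Nikod\'ym property}, J. Funct. Anal. 261 (2011), 1446--1456.

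\bibitem{CIL} M.~G. Crandall, H.~Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Ekeland} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem{GPPR} L.~Garc\'ia-Lirola, C.~Petitjean, A.~Proch\'azka, A.~Rueda Zoca, \emph{Extremal structure and duality of Lipschitz free spaces}, arXiv:1707.09307.

\bibitem{GPR} L.~Garc\'ia-Lirola, C.~Petitjean, A.~Rueda Zoca, \emph{On the structure of spaces of vector-valued Lipschitz functions}, arXiv:1606.05999.

\bibitem{GPrR} L.~Garc\'ia-Lirola, A.~Proch\'azka, A.~Rueda Zoca, \emph{A characterisation of the Daugavet property in spaces of Lipschitz functions}, arXiv:1705.05145.

\bibitem{Godefroy} G.~Godefroy, \emph{A survey on Lipschitz-free Banach spaces}, Comment. Math. 55 (2015), 89--118.

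\bibitem{Gowers} W.~T. Gowers, \emph{Symmetric block bases of sequences with large average growth}, Israel J. Math. 69 (1990), 129--151.

\bibitem{JW} J.~Johnson, J.~Wolfe, \emph{Norm attaining operators}, Studia Math. 65 (1979), 7--19.

\bibitem{JMR} M.~Jung, M.~Mart\'in, A.~Rueda Zoca, \emph{Residuality in the set of norm attaining operators between Banach spaces}, arXiv:2203.04023.

\bibitem{KMS} V.~Kadets, M.~Mart\'in, M.~Soloviova, \emph{Norm-attaining Lipschitz functionals}, Banach J. Math. Anal. 10 (2016), 621--637.

\bibitem{KLMR} S.~K. Kim, H.~J. Lee, M.~Mart\'in, \'O.~Rold\'an, \emph{The Bishop--Phelps--Bollob\'as property for the numerical radius: a Zizler-type approach}, arXiv:2604.06625.

\bibitem{Ledoux} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Lin} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. 1 (1963), 139--148.

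\bibitem{Martin} M.~Mart\'in, \emph{Norm-attaining compact operators}, J. Funct. Anal. 267 (2014), 1585--1592.

\bibitem{Uhl} J.~J. Uhl, \emph{Norm attaining operators on $L^1[0,1]$ and the Radon--Nikod\'ym property}, Pacific J. Math. 63 (1976), 293--300.

\bibitem{Weaver} N.~Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
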